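\documentclass[preprint,12pt]{elsarticle}

\usepackage[a4paper, total={7.0in, 9.8in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,url}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cc}{\mathfrak{c}}
\journal{}

\begin{document}

\begin{frontmatter}

\title{The existence of compatible lattice orders on real and complex algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The question of Birkhoff and Pierce whether $\C$ can be made into a lattice-ordered ring was recently answered affirmatively by He and by Bao and Zhang. We prove that every real or complex algebra with identity, of dimension at most $2^{\aleph_0}$, can be made into a lattice-ordered ring with $1>0$. Neither commutativity nor associativity is needed. For associative algebras of this size without identity we give a necessary and sufficient condition, leaving out only those that are locally nilpotent without being nilpotent. The condition decides the problem for all finitely generated real algebras and all separable Banach algebras, and shows that they have a lattice order as soon as they have a directed order. The bound on the dimension in this criterion cannot be removed, and it is optimal if $2^{\aleph_0}$ is regular. With no restriction on size, we also prove that every rational PI algebra containing a transcendental element admits a lattice order.
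\end{abstract}

\begin{keyword}
compatible lattice order; directed order; Birkhoff--Pierce problem; real algebra; polynomial identity; strong colouring
\end{keyword}

\end{frontmatter}

\section{Introduction}

A partial order on a ring $A$ is compatible with the ring operations if it is invariant under translations and the nonnegative elements are closed under multiplication. It is directed if any two elements have a common upper bound. It is a lattice order if any two elements $x,y$ have a supremum $x\vee y$ and an infimum $x\wedge y$. All orders on rings in this paper are compatible. We study the basic existence problem of the subject: which rings admit a lattice order?

Total orders meet many algebraic obstructions, such as an element with square $-1$. Obstructions remain if $A$ is a real algebra and the lattice order is required to respect multiplication by the usual positive real numbers. In 1956, Birkhoff and Pierce~\cite{BP} showed that $\C$ has no lattice order of that kind, and asked whether it has one when it is regarded only as a ring. Fuchs asked for the directed orders of the complex numbers and the quaternions~\cite[Problem~31]{Fuchs}. As in these questions, we impose no compatibility with a given order of the scalars.

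Wilson~\cite{Wilson} found non-total lattice orders on $\R$. Schwartz and Yang constructed directed orders on $\C$~\cite{SY11}. They later proved that a field of characteristic zero has a directed order unless it is algebraic over $\Q$ and not formally real~\cite[Theorem~4]{SY23}. Further directed orders on complex numbers and quaternions appear in~\cite{MWZ,WYZZ}. In 2026, He~\cite{He} and, independently, Bao and Zhang~\cite{BZ} solved the Birkhoff--Pierce problem. He builds a basis with nonnegative structure constants for the algebraic closure of $\Q(t)$ and passes to an ultrapower. Bao and Zhang extend lattice orders along a transfinite chain of subspaces. They obtain $2^{\cc}$ lattice orders on $\C$, where $\cc=2^{\aleph_0}$. Both constructions take place in a field and start from a valuation.

We show that the existence of a lattice order on $\C$ is an instance of a general property of real algebras. Apart from size, the only obstruction comes from nilpotent elements. Algebras are associative unless we say otherwise, and they need not have an identity.

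\begin{theorem}\label{main}
Let $k$ be an uncountable field of characteristic zero, for example $\R$ or $\C$, and let $A$ be a nonzero $k$-algebra with $\dim_kA\leq|k|$.

{\rm(1)} If $A$ has an identity, then $A$ admits a lattice order with $1>0$. This holds also for nonassociative $A$.

{\rm(2)} Suppose that $A$ is either nilpotent or not locally nilpotent. Then the following are equivalent:

\quad{\rm(a)} $A$ admits a lattice order;

\quad{\rm(b)} $A$ admits a directed order;

\quad{\rm(c)} there is $u\in A$ such that $u^n\neq0$ for every $n\geq1$ with $A^n\neq0$.

\noindent In case {\rm(1)}, and whenever {\rm(c)} holds, $A$ has exactly $2^{|k|}$ lattice orders.
\end{theorem}

Part (1) applies to the quaternions, the octonions, their matrix rings, every real division algebra of cardinality $\cc$, and the ring $\mathcal B(\ell^2)$ of all bounded operators on Hilbert space. Part (2) settles the existence problem for every finitely generated real algebra and every separable Banach algebra. For these rings the directed problem and the lattice problem have the same answer. The theorem also implies that no first-order property of a unital $\Q$-algebra can obstruct a lattice order (Corollary~\ref{elementary}). This contrasts with the Artin--Schreier criterion for total orders on fields.

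For algebras with a polynomial identity we can dispense with both the uncountable field and the bound on the dimension.

\begin{theorem}\label{pi}
Let $A$ be a $\Q$-algebra which satisfies a polynomial identity and contains an element transcendental over $\Q$. Then $A$ admits a lattice order. If $A$ has an identity, the order can be chosen with $1>0$.
\end{theorem}

In general, however, the bound in Theorem~\ref{main}(2) is needed.

\begin{theorem}\label{sharp}
Let $k$ be a field and let $\kappa\geq|k|$ be a regular uncountable cardinal. There is a $k$-algebra of dimension $\kappa^+$ which contains a nonzero idempotent and admits no directed order.
\end{theorem}

Thus, for real algebras, Theorem~\ref{main}(2) fails in dimension $\cc^{++}$. It already fails in dimension $\cc^+$ if $\cc$ is regular.

We now describe the construction. The additive groups are Hahn sums over a root system, in the sense of Conrad, Harvey and Holland~\cite{CHH}. They have a $\Q$-basis consisting of a chain of elements $s_\eta$, each infinitely larger than all basis elements of lower height, together with elements $s_\eta+e$. The device of writing $e$ as a difference of two large elements with the same leading term is used in both~\cite{He} and~\cite{BZ}. Bao and Zhang also combine basis vectors of the form $t^h$ and $t^h+x_j$ with lexicographic extensions.

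Two further ideas are needed for general algebras. First, a ring such as $\mathcal B(\ell^2)$ has no suitable degree function (Remark~\ref{nodegree}). We write the algebra instead as an increasing union of small subrings $A_\alpha$, and dominate all of $A_\alpha$ by a scalar $t_\alpha$ that is transcendental over it. The relations holding in $A_\alpha$ then play no role. Second, the error term in a product of two basis elements must be negligible in the lattice order itself. We arrange this with a second scalar $z_\alpha$. It makes the gap between $e$ and the element $s_\eta$ attached to it shrink each time $e$ is multiplied by a monomial. The basis is then given by a formula, and no recursion on cones is required.

Our results have two limits. We do not classify the algebras that are locally nilpotent but not nilpotent. Also, the algebra in Theorem~\ref{sharp} has no identity, and we do not know whether the bound on the dimension is needed in Theorem~\ref{main}(1).

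Section~2 lists the results that we quote. Section~3 shows how a suitable basis determines a lattice order. Sections~4 and~5 construct such a basis, and Section~6 proves Theorem~\ref{main} and its consequences. Theorems~\ref{pi} and~\ref{sharp} are proved in Sections~7 and~8.

\section{Preliminaries}

We write $\N=\{1,2,\ldots\}$. Ideals are two-sided.

\subsection{Positive cones and compatible orders}

Compatible orders on a ring $A$ correspond to \emph{positive cones}, that is, subsets $P$ with $P+P\subseteq P$, $PP\subseteq P$ and $P\cap(-P)=\{0\}$. Here $x\leq y$ means $y-x\in P$. The order is directed exactly when $A=P-P$. It is a lattice order exactly when $x\vee0$ exists for all $x$. Lattice orders are directed, and the additive group of a lattice-ordered ring is torsion-free~\cite{Fuchs}.

\subsection{Nilpotency}

Let $A^n$ be the span of all products of $n$ elements of an algebra $A$. The algebra is \emph{nilpotent} if some $A^n$ is zero, and \emph{nil} if all its elements are nilpotent. It is \emph{locally nilpotent}, respectively \emph{locally finite}, if all its finitely generated subalgebras are nilpotent, respectively finite-dimensional. A complex nil Banach algebra is nilpotent~\cite{Grabiner}. By complexification, a locally nilpotent real Banach algebra is nilpotent as well.

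\subsection{Polynomial identities and valuations}\label{prelimPI}

A $\Q$-algebra is a \emph{PI algebra} if it satisfies a nonzero noncommutative polynomial identity over $\Q$. Adjoining an identity element preserves this property, as one sees by substituting commutators for the variables. We use the theorem of Posner and Rowen~\cite[Chapter~1]{Rowen}. Let $R$ be a prime PI algebra with identity, $Z$ its centre, and $K$ the fraction field of $Z$. Then every nonzero ideal of $R$ contains a nonzero element of $Z$, and $R$ embeds in the $K$-algebra $R\otimes_ZK$, which is finite-dimensional.

If $K$ is a field of characteristic zero and $\tau\in K$ is transcendental over $\Q$, then $K$ has a subring $\mathcal O$ with
\begin{equation}\label{val}
\Q[\tau^{-1}]\subseteq\mathcal O,\qquad \tau\notin\mathcal O,\qquad K=\bigcup_{n\geq0}\tau^n\mathcal O.
\end{equation}
Indeed, include $\tau$ in a transcendence basis $T$. The negative of the degree in $\tau$ is a valuation on $\Q(T)$. It extends to a $\Q$-valued valuation on the algebraic extension $K$~\cite[Chapter~3]{EP}, and we take its valuation ring.

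\subsection{Strong colourings}\label{prelimcol}

Let $\kappa$ be a regular uncountable cardinal and $\lambda=\kappa^+$. By the $\Delta$-system lemma, every family of $\lambda$ finite sets has a subfamily of size $\lambda$ in which all pairwise intersections are equal.

Shelah's principle $\mathrm{Pr}_1(\lambda,\lambda,\lambda,\omega)$ also holds. It provides a colouring of the pairs $\alpha<\beta<\lambda$ with $\lambda$ colours which has the following property. For every family of $\lambda$ pairwise disjoint finite subsets of $\lambda$ and every colour, there are members $a,b$ with $\max a<\min b$ such that all pairs in $a\times b$ have that colour. This is a theorem of ZFC. It is a case of the main theorem of Rinot~\cite{Rinot}, since the ordinals of cofinality $\kappa$ form a nonreflecting stationary subset of $\lambda$. By merging colours, we may use any nonempty set of at most $\lambda$ colours.

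\section{Layered bases and their lattice orders}

In this section $A$ is a $\Q$-algebra, not necessarily associative. Let $H$ be a commutative semigroup with a total order such that $\eta<\eta'$ implies $\eta\theta<\eta'\theta$.

A \emph{layered basis} of $A$ consists of a $\Q$-basis $B$, a \emph{height} function $h:B\to H$, and a distinguished element $s_\eta\in B$ of height $\eta$ for each $\eta\in h(B)$. For $x=\sum_{b\in B}x_bb$, let $\sigma(x)$ be the largest $\eta$ such that the coordinate of $x$ at $s_\eta$ is nonzero. Put $\sigma(x)=-\infty$ if there is no such $\eta$. Define
$$
P_B=\{x\in A:\ x_b\geq0\text{ whenever }h(b)\geq\sigma(x)\}.
$$
Note that $B\subseteq P_B$. The next lemma is a special case of the construction in~\cite{CHH}. We include its proof.

\begin{lemma}\label{group}
The set $P_B$ is the cone of a lattice order on the additive group of $A$. If $\sigma(x)=-\infty$, or if the coordinate of $x$ at $s_{\sigma(x)}$ is positive, then
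\begin{equation}\label{join}
x\vee0=x+\sum_{h(b)\geq\sigma(x)}\max\{-x_b,0\}\,b .
\end{equation}
\end{lemma}

\begin{proof}
Let $x,y\in P_B$ with $\sigma(x)\geq\sigma(y)$. All coordinates of $x$ and $y$ at heights at least $\sigma(x)$ are nonnegative. Hence $\sigma(x+y)=\sigma(x)$ and $x+y\in P_B$. If $x,-x\in P_B$, then all coordinates of $x$ at heights at least $\sigma(x)$ vanish. This forces $\sigma(x)=-\infty$ and $x=0$. Thus $P_B$ defines a group order.

Let $x$ be as in the statement. Denote the sum in \eqref{join} by $q$, and put $p=x+q$. No distinguished element occurs in $q$. Therefore $\sigma(p)=\sigma(x)$, and $p,q\in P_B$.

We claim that $p\wedge q=0$. Suppose that $w\leq p$ and $w\leq q$, but $w\not\leq0$. Then $w_b>0$ for some $b$ with $h(b)\geq\sigma(w)$. Since $\sigma(q-w)=\sigma(w)$, we get $q_b\geq w_b>0$. By the definition of $q$, it follows that $h(b)\geq\sigma(p)$ and $p_b=0$. Hence $h(b)\geq\sigma(p-w)$ and $(p-w)_b<0$, contrary to $w\leq p$. This proves the claim.

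Consequently $x\vee0=(p-q)\vee(p-p)=p-(q\wedge p)=p$. For an arbitrary $x$, one of $x$ and $-x$ satisfies the hypothesis. Since $x\vee0=x+((-x)\vee0)$ whenever either supremum exists, the order is a lattice order.
\end{proof}

For $\eta\in h(B)$, call $x$ \emph{leading at $\eta$} if its coordinates at heights greater than $\eta$ vanish, those at height $\eta$ are nonnegative, and the one at $s_\eta$ is positive. Such an element lies in $P_B$. It remains leading at $\eta$ when any combination of basis elements of height less than $\eta$ is added to it.

We call the layered basis \emph{multiplicative} if $h(B)$ is upward closed in $H$ and, for all $b,b'\in B$,
\begin{equation}\label{mult}
\begin{cases}
bb'\text{ is leading at }h(b)h(b'),&\text{if }h(b)h(b')\in h(B),\\
bb'=0,&\text{otherwise.}
\end{cases}
\end{equation}
We allow one exception. Suppose that $H$ has an identity which is also its least element, and that the identity $1$ of $A$ is the only basis element of that height. Then \eqref{mult} is required only for $b,b'\neq1$.

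\begin{proposition}\label{criterion}
If $B$ is a multiplicative layered basis, then $P_B$ is the positive cone of a compatible lattice order on $A$.
\end{proposition}

\begin{proof}
By Lemma~\ref{group}, it remains to prove $P_BP_B\subseteq P_B$. Every element of $P_B$ is a finite sum of elements of $P_B$ of the form $x=qb+x'$, where $q\in\Q_{>0}$, $b\in B$, and $x'$ involves only heights less than $h(b)$. Let $x=qb+x'$ and $y=q'b'+y'$ be two such elements.

In the exceptional case $b=1$ we have $x'=0$, so $xy=qy\in P_B$. The case $b'=1$ is the same. Otherwise put $\eta=h(b)h(b')$. Then $xy-qq'bb'$ is a rational combination of products $b_1b_2$ of basis elements with $h(b_1)h(b_2)<\eta$. Each of these products involves only heights less than $\eta$. If $\eta\in h(B)$, it follows that $xy$ is leading at $\eta$. If $\eta\notin h(B)$, then no smaller element of $H$ lies in $h(B)$, so all the products vanish and $xy=0$.
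\end{proof}

\section{A chain of subrings and a monomial filtration}

Let $k$ be a field of characteristic zero and uncountable cardinality $\kappa$. Let $A$ be a nonzero $k$-algebra, not necessarily associative, with $\dim_kA\leq\kappa$. Thus $|A|=\kappa$. Fix a $k$-basis $\mathcal X$ of $A$ and an element $u\in A$.

\begin{lemma}\label{chain}
There are increasing chains of subfields $k_\alpha\subseteq k$ and subsets $\mathcal X_\alpha\subseteq\mathcal X$, and elements $t_\alpha,z_\alpha\in k_{\alpha+1}$, for $\alpha<\kappa$, such that

{\rm(1)} $A_\alpha=\operatorname{span}_{k_\alpha}\mathcal X_\alpha$ is a subring of $A$, and $u\in A_0$;

{\rm(2)} $A=\bigcup_{\alpha<\kappa}A_\alpha$, and $A_\alpha=\bigcup_{\beta<\alpha}A_\beta$ for nonzero limit ordinals $\alpha$;

{\rm(3)} $t_\alpha$ and $z_\alpha$ are algebraically independent over $k_\alpha$.
\end{lemma}

\begin{proof}
Call a pair $(l,\mathcal Y)$, consisting of a subfield of $k$ and a subset of $\mathcal X$, closed if $\operatorname{span}_l\mathcal Y$ is a subring. A product of two elements of $\mathcal X$ involves finitely many basis elements and scalars. Adjoining these repeatedly, we enlarge any pair to a closed pair of the same infinite cardinality.

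Enumerate $A=\{a_\alpha:\alpha<\kappa\}$. Start with a countable closed pair whose span contains $u$. Suppose that $(k_\alpha,\mathcal X_\alpha)$ has been chosen, of cardinality at most $|\alpha|+\aleph_0<\kappa$. Then $k$ has infinite transcendence degree over $k_\alpha$, so we can choose $t_\alpha,z_\alpha$ as in (3). Adjoin them, together with the finitely many basis elements and scalars occurring in $a_\alpha$, and pass to a closed pair. At limit stages take unions. The bound on the cardinality is preserved.
\end{proof}

Consider the multiplicative monoids
$$
M_\alpha=\{1\}\cup\{t_\alpha^az_\alpha^b:\ a\geq1,\ b\geq0\}.
$$
Order $M_\alpha$ by declaring $t_\alpha^az_\alpha^b<t_\alpha^{a'}z_\alpha^{b'}$ if $a<a'$, or if $a=a'$ and $b>b'$. Thus raising the exponent of $z_\alpha$ makes a monomial smaller.

Let $\Gamma\subseteq k^\times$ be the monoid generated by all the $M_\alpha$. By Lemma~\ref{chain}(3), each $\gamma\in\Gamma$ is uniquely a product of factors $\gamma_\alpha\in M_\alpha$, almost all equal to $1$. Order $\Gamma$ by comparing the factors at the largest index where they differ. Multiplication preserves strict inequalities, and $1$ is the least element.

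Let $|\gamma|$ be the total degree of $\gamma$ in the variables $t_\alpha$. Then $|\gamma\theta|=|\gamma|+|\theta|$, and $|\gamma|\geq1$ for $\gamma\neq1$. Write $\Gamma_{<\alpha}$ and $\Gamma_{\geq\alpha}$ for the submonoids generated by the $M_\beta$ with $\beta<\alpha$ and $\beta\geq\alpha$, respectively.

The elements of $M_\alpha$ are linearly independent over $k_\alpha$. Comparing coordinates in $\mathcal X$, we see that the sum $\sum_{\mu\in M_\alpha}\mu A_\alpha\subseteq A_{\alpha+1}$ is direct. Choose a $\Q$-subspace $C_{\alpha+1}$ with
$$
A_{\alpha+1}=C_{\alpha+1}\oplus\bigoplus_{\mu\in M_\alpha}\mu A_\alpha .
$$
Put $C_0=A_0$, and put $C_\alpha=0$ for nonzero limit ordinals $\alpha$. Transfinite induction gives
\begin{equation}\label{decomp}
A_\alpha=\bigoplus_{\beta\leq\alpha}\ \bigoplus_{\gamma\in\Gamma_{\geq\beta}\cap\Gamma_{<\alpha}}\gamma C_\beta,
\qquad
A=\bigoplus_{\alpha<\kappa}\ \bigoplus_{\gamma\in\Gamma_{\geq\alpha}}\gamma C_\alpha .
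\end{equation}
To the summand $\gamma C_\alpha$ we assign the \emph{weight}
$$
d(\alpha,\gamma)=\gamma\,t_\alpha z_\alpha^{|\gamma|}\in\Gamma .
$$
Note that $d(\alpha,\gamma)>\gamma$. For $\eta\in\Gamma$, let $F_\eta$ be the sum of the summands of weight at most $\eta$. Let $F_{<\eta}$ be the sum of those of weight less than $\eta$.

The strict inequalities in the following lemma are the main point of the construction.

\begin{lemma}\label{strict}
For $\eta,\theta\in\Gamma\setminus\{1\}$, each of the sets
$$
(\theta A_0)F_\eta,\qquad F_\eta(\theta A_0),\qquad F_\eta F_\theta
$$
is contained in $F_{<\eta\theta}$.
\end{lemma}

\begin{proof}
Fix $\alpha$ and $\gamma\in\Gamma_{\geq\alpha}$. We first show that
\begin{equation}\label{step1}
\gamma A_\alpha\subseteq F_{d(\alpha,\gamma)}.
\end{equation}
By \eqref{decomp}, the space $\gamma A_\alpha$ is the sum of $\gamma C_\alpha$ and summands $\gamma\gamma'C_\beta$ with $\beta<\alpha$ and $\gamma'\in\Gamma_{\geq\beta}\cap\Gamma_{<\alpha}$. The weight of such a summand is $\gamma$ times an element of $\Gamma_{<\alpha}$. Every element of $\Gamma_{<\alpha}$ is less than $t_\alpha z_\alpha^{|\gamma|}$, so \eqref{step1} follows.

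Next we show that
\begin{equation}\label{step2}
\theta\gamma A_\alpha\subseteq F_{<\theta\,d(\alpha,\gamma)}\qquad(\theta\in\Gamma\setminus\{1\}).
\end{equation}
Write $\theta=\theta'\theta''$ with $\theta'\in\Gamma_{<\alpha}$ and $\theta''\in\Gamma_{\geq\alpha}$. Since $\theta'\in k_\alpha$, we have $\theta'A_\alpha=A_\alpha$. By \eqref{step1}, $\theta\gamma A_\alpha\subseteq F_{d(\alpha,\theta''\gamma)}$. Moreover,
$$
d(\alpha,\theta''\gamma)=\theta''\gamma\,t_\alpha z_\alpha^{|\gamma|+|\theta''|}\ \leq\ \theta''d(\alpha,\gamma)\ \leq\ \theta\,d(\alpha,\gamma).
$$
The first inequality is strict if $\theta''\neq1$, and the second is strict if $\theta'\neq1$. This proves \eqref{step2}.

Now let $\gamma C_\alpha$ be a summand of $F_\eta$. Its products with $\theta A_0$, on either side, lie in $\theta\gamma A_\alpha$. Hence \eqref{step2} gives the first two assertions.

Finally, let $\gamma'C_\beta$ be a summand of $F_\theta$. If $\beta\leq\alpha$, then \eqref{step1} and \eqref{step2} give
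$$
(\gamma C_\alpha)(\gamma'C_\beta)\subseteq\gamma'\gamma A_\alpha\subseteq F_{\gamma'd(\alpha,\gamma)}\subseteq F_{<\eta\theta},
$$
because $\gamma'<d(\beta,\gamma')\leq\theta$. If $\alpha\leq\beta$, the product lies in $\gamma\gamma'A_\beta$, and the same argument applies.
\end{proof}

\section{Construction of a multiplicative layered basis}

We keep the assumptions and notation of Section~4.

\begin{theorem}\label{nonnil}
Suppose either that $u=1$ is an identity of $A$, or that $A$ is associative and $u$ is not nilpotent. Then $A$ has a multiplicative layered basis containing $t_\alpha u$ for all $\alpha<\kappa$. In the first case the basis also contains $1$.
\end{theorem}

\begin{proof}
Let $H=\Gamma$ in the first case, where $u^0=1$, and let $H=\Gamma\setminus\{1\}$ in the second. Put
$$
s_\gamma=\gamma\,u^{|\gamma|}\qquad(\gamma\in H).
$$
Then $s_\gamma$ is a nonzero element of $\gamma C_0$, and $s_\eta s_\theta=s_{\eta\theta}$.

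Choose a $\Q$-basis of every summand of $A$ in \eqref{decomp}, in such a way that the basis of $\gamma C_0$ contains $s_\gamma$ for $\gamma\in H$. Their union is a basis $\{s_\gamma:\gamma\in H\}\sqcup\mathcal E$ of $A$. For $e\in\mathcal E$, let $d(e)$ be the weight of the summand containing $e$. Then
$$
B=\{s_\gamma:\gamma\in H\}\cup\{s_{d(e)}+e:\ e\in\mathcal E\}
$$
is again a basis. Give $s_\gamma$ height $\gamma$ and $s_{d(e)}+e$ height $d(e)$. Since $d(e)>1$, the only possible basis element of height $1$ is the identity.

Every element of $F_{<\eta}$ is a combination of elements of $B$ of height less than $\eta$. Indeed, $F_{<\eta}$ is spanned by elements $s_\gamma$ with $\gamma<d(0,\gamma)<\eta$, and elements $e=(s_{d(e)}+e)-s_{d(e)}$ with $d(e)<\eta$.

Let $b,b'\in B$ have heights $\eta,\theta\neq1$. Write $b=s_\eta+e$ and $b'=s_\theta+e'$, where $e\in F_\eta$ and $e'\in F_\theta$ may be zero. By Lemma~\ref{strict},
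$$
bb'-s_{\eta\theta}=s_\eta e'+es_\theta+ee'\in F_{<\eta\theta}.
$$
Hence $bb'$ is leading at $\eta\theta$. Finally, $t_\alpha u=s_{t_\alpha}\in B$.
\end{proof}

In a nilpotent algebra the leading term of a product can vanish. We deal with this by treating the powers of $A$ as separate layers.

\begin{theorem}\label{nilpotent}
Suppose that $A$ is associative, $A^{N+1}=0$ and $u^N\neq0$. For a suitable choice of $\mathcal X$, the algebra $A$ has a multiplicative layered basis containing $t_\alpha u$ for all $\alpha<\kappa$.
\end{theorem}

\begin{proof}
For $1\leq n\leq N$ we have $u^n\notin A^{n+1}$, since otherwise $u^N\in A^{N+1}$. Choose $k$-subspaces $W_n\ni u^n$ with $A^n=W_n\oplus A^{n+1}$. Let $\mathcal X$ be a union of $k$-bases of the $W_n$. Call a $\Q$-subspace homogeneous if it is the sum of its intersections with the $W_n$. The spaces $\mu A_\alpha$ are homogeneous, so we may choose all the complements $C_\alpha$ homogeneous.

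Let $H=\N\times(\Gamma\setminus\{1\})$, with $(n,\eta)(m,\theta)=(n+m,\eta\theta)$. Declare $(n,\eta)<(m,\theta)$ if $n>m$, or if $n=m$ and $\eta<\theta$. Put
$$
s_{(n,\gamma)}=\gamma\,u^n\in\gamma C_0\cap W_n\qquad(1\leq n\leq N,\ \gamma\neq1).
$$
Choose $\Q$-bases of the spaces $\gamma C_\alpha\cap W_n$ containing these elements, and let $B^0$ be their union. Replace every other element $e\in B^0$, lying in $\gamma C_\alpha\cap W_n$, by $s_{(n,d(\alpha,\gamma))}+e$, and give the new element height $(n,d(\alpha,\gamma))$. This produces a layered basis $B$. Its set of heights $\{(n,\gamma)\in H:n\leq N\}$ is upward closed.

Let $b,b'\in B$ have heights $(n,\eta)$ and $(m,\theta)$. Then $b\in A^n$ and $b'\in A^m$, so $bb'=0$ if $n+m>N$. If $n+m\leq N$, Lemma~\ref{strict} gives, as in the preceding proof,
$$
bb'-s_{(n+m,\eta\theta)}\in F_{<\eta\theta}\cap A^{n+m}.
$$
Both spaces on the right are spanned by subsets of $B^0$, so their intersection is spanned by the elements of $B^0$ that it contains. Each of these is a combination of elements of $B$ of a height $(j,\zeta)$ with $j\geq n+m$ and $\zeta<\eta\theta$. Such heights are less than $(n+m,\eta\theta)$. Thus $bb'$ is leading at $(n+m,\eta\theta)$. Finally, $t_\alpha u=s_{(1,t_\alpha)}\in B$.
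\end{proof}

\section{The lattice orders on real and complex algebras}

The necessity of condition (c) is elementary.

\begin{lemma}\label{necessary}
Let $A$ be a $\Q$-algebra with a directed order, and let $v_1,\ldots,v_r\in A$. There is $u\in A$ such that, for every $n$, the equality $u^n=0$ implies that all products $v_{i_1}\cdots v_{i_n}$ vanish.
\end{lemma}

\begin{proof}
Let $P$ be the positive cone. Write $v_i=p_i-q_i$ with $p_i,q_i\in P$, and put $u=\sum_i(p_i+q_i)$. Then $u\pm v_i\in P$. If $a\pm x\in P$ and $b\pm y\in P$, then
$$
2(ab\pm xy)=(a+x)(b\pm y)+(a-x)(b\mp y)\in P.
$$
By induction, $2^{n-1}(u^n\pm v_{i_1}\cdots v_{i_n})\in P$. If $u^n=0$, then $2^{n-1}v_{i_1}\cdots v_{i_n}\in P\cap(-P)=\{0\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (1) follows from Theorem~\ref{nonnil} and Proposition~\ref{criterion}. In part (2), the implication (a)$\Rightarrow$(b) is clear.

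Assume (b). If $A$ is not locally nilpotent, apply Lemma~\ref{necessary} to finitely many elements generating a non-nilpotent subalgebra. The resulting $u$ is not nilpotent. If $A^N\neq0=A^{N+1}$, apply the lemma to the factors of a nonzero product of length $N$. Then $u^N\neq0$. In both cases (c) holds.

Assume (c). Either $u$ is not nilpotent, or $u^N\neq0=u^{N+1}$ for some $N\geq1$, and then $A^{N+1}=0$. So Theorem~\ref{nonnil} or Theorem~\ref{nilpotent} applies, and Proposition~\ref{criterion} gives (a).

It remains to count the orders. In the order constructed, $t_\alpha u>0$ for every $\alpha<\kappa$. The conclusions of Lemma~\ref{chain} remain true if $t_\alpha$ is replaced by $-t_\alpha$ for an arbitrary set of indices. Different sets give different orders, so there are at least $2^\kappa$ lattice orders. There are no more, because $|A|=\kappa$.
\end{proof}

\begin{corollary}\label{banach}
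Let $A$ be a finitely generated real or complex algebra, or a real or complex Banach algebra of cardinality at most $\cc$, for example a separable one. Then conditions {\rm(a)}, {\rm(b)} and {\rm(c)} of Theorem~\ref{main} are equivalent. Every $C^*$-algebra of operators on a separable Hilbert space admits a lattice order.
\end{corollary}

\begin{proof}
These algebras have dimension at most $\cc$, and they are nilpotent if they are locally nilpotent. For the last assertion, $\mathcal B(\ell^2)$ has cardinality $\cc$, and a nonzero self-adjoint operator is not nilpotent.
\end{proof}

\begin{corollary}\label{elementary}
Every nonzero $\Q$-algebra with identity is elementarily equivalent, as a ring, to a ring that admits a lattice order with $1>0$.
\end{corollary}

\begin{proof}
By the L\"owenheim--Skolem theorem we may assume that the algebra $A$ is countable. Let $\mathcal U$ be a nonprincipal ultrafilter on $\N$. The ultrapower $A^{\N}/\mathcal U$ is elementarily equivalent to $A$. It is an algebra of cardinality $\cc$ over the field $\Q^{\N}/\mathcal U$, which also has cardinality $\cc$. Apply Theorem~\ref{main}(1).
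\end{proof}

\begin{example}
(1) Let $A$ be the real quaternions and let $t$ be any transcendental real number. Take for $A_0$ the rational quaternions, with the basis $1,-\mathbf i,-\mathbf j,-\mathbf k$, and take $t_0=t$. Then $t$, $t-\mathbf i$, $t-\mathbf j$ and $t-\mathbf k$ belong to $B$ and have the same height. Formula~\eqref{join} gives
$$
0\vee\mathbf i=0\vee\mathbf j=0\vee\mathbf k=t.
$$

(2) The augmentation ideal of the exterior algebra of $\R^2$ has $A^2\neq0$, while all squares vanish. It has no directed order. The same holds for Golod's finitely generated real nil algebras that are not nilpotent~\cite{Golod}. In both cases a lattice order exists once an identity is adjoined.

(3) The algebra $\bigoplus_{n\geq2}x\R[x]/(x^n)$ is lattice-ordered by its coefficients. It is nil and not nilpotent, so it violates (c). Hence the hypothesis of Theorem~\ref{main}(2) cannot be omitted.
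\end{example}

\section{Algebras with a polynomial identity}

In this section only one transcendental element is available. The role of the scalars $z_\alpha$ is taken by rational coefficients that grow with the height.

\begin{theorem}\label{filtered}
Let $A$ be a $\Q$-algebra which is the union of $\Q$-subspaces $V_0\subseteq V_1\subseteq\cdots$ with $V_nV_m\subseteq V_{n+m}$. Suppose that $t\in V_1\setminus V_0$ satisfies

{\rm(1)} $ta-at\in V_n$ for all $n\geq0$ and $a\in V_n$;

{\rm(2)} $ta\notin V_n$ for all $n\geq1$ and $a\in V_n\setminus V_{n-1}$.

\noindent Then $A$ admits a lattice order. If $A$ has an identity lying in $V_0$, the order can be chosen with $1>0$.
\end{theorem}

\begin{proof}
By (2), $t^n\in V_n\setminus V_{n-1}$ for $n\geq1$. Put $L_0=\Q\cdot1$ if $A$ has an identity in $V_0$, and $L_0=0$ otherwise. For $n\geq1$ put
$$
L_n=V_{n-1}\oplus\Q t^n,\qquad G_n=V_{n-1}/L_{n-1}.
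$$
Left multiplication by $t$ induces linear maps $T:G_n\to G_{n+1}$. They are injective for $n\geq2$. Indeed, if $a\in V_{n-1}$ and $ta\in V_{n-1}+qt^n$, then (2) gives $a-qt^{n-1}\in V_{n-2}$.

Choose a basis $X_1$ of $G_1$ containing a basis of the kernel of $T$. By injectivity, we can then choose successively bases $X_n$ of $G_n$ with $T(X_n)\subseteq X_{n+1}\cup\{0\}$. Lift $X_n$ to a set $\mathcal E_n\subseteq V_{n-1}$. Define the elements of height $n$ to be
$$
s_n=t^n\qquad\text{and}\qquad t^n+n^2e\quad(e\in\mathcal E_n).
$$
If $L_0\neq0$, add $1$ as the only element of height $0$. The elements of height at most $n$ form a basis of $L_n$. We therefore have a layered basis of $A$, with heights in the additive semigroup $\N$ or $\N\cup\{0\}$.

Let $b=t^n+n^2e$ and $b'=t^m+m^2e'$, where $n,m\geq1$, $e\in\mathcal E_n\cup\{0\}$ and $e'\in\mathcal E_m\cup\{0\}$. Put $r=n+m$. The product $ee'$ lies in $V_{r-2}\subseteq L_{r-1}$. By (1), so does $et^m-t^me$. By the choice of the bases, $t^me$ and $t^ne'$ are congruent modulo $L_{r-1}$ to elements $f,f'\in\mathcal E_r\cup\{0\}$. Hence, modulo $L_{r-1}$,
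$$
bb'\equiv t^r+n^2f+m^2f'
=\frac{2nm}{r^2}\,t^r+\frac{n^2}{r^2}\,(t^r+r^2f)+\frac{m^2}{r^2}\,(t^r+r^2f').
$$
Thus $bb'$ is leading at $r$, and Proposition~\ref{criterion} applies.
\end{proof}

The hypotheses hold, for instance, for the polynomial ring over any nonzero unital $\Q$-algebra. They also hold for Weyl algebras and for enveloping algebras of nonzero Lie algebras, over any field of characteristic zero, with their usual filtrations.

\begin{proof}[Proof of Theorem~\ref{pi}]
Let $A^1$ be $A$ if $A$ has an identity, and $A$ with an identity adjoined otherwise. Let $a\in A$ be transcendental. The set $\{f(a):0\neq f\in\Q[X]\}$ is multiplicatively closed and does not contain $0$. An ideal $\mathfrak p$ of $A^1$ that is maximal among those disjoint from this set is prime. Put $R=A^1/\mathfrak p$, and let $Z$ and $K$ be as in Section~\ref{prelimPI}. Put $D=R\otimes_ZK$, and let $\pi:A\to D$ be the natural map.

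The element $\pi(a)$ is transcendental over $\Q$, and $D$ is finite-dimensional over $K$. So $K$ is not algebraic over $\Q$, and $Z$ contains a transcendental element $\zeta$. The nonzero ideal $\pi(A)$ of $R$ contains some nonzero $c\in Z$. One of $c$ and $c\zeta$ is transcendental. Hence there is $t\in A$ such that $\tau=\pi(t)$ lies in $K$ and is transcendental over $\Q$.

Take $\mathcal O$ as in \eqref{val}, and a $K$-basis $1,y_2,\ldots,y_r$ of $D$. Choose $N\geq0$ such that all its structure constants lie in $\tau^N\mathcal O$. Then
$$
\Lambda=\mathcal O\oplus\mathcal O\tau^{-N}y_2\oplus\cdots\oplus\mathcal O\tau^{-N}y_r
$$
is a subring of $D$ with $\Q[\tau^{-1}]\subseteq\Lambda$, $\tau\notin\Lambda$ and $D=\bigcup_{n\geq0}\tau^n\Lambda$. Put $V_n=\pi^{-1}(\tau^n\Lambda)$. Then $t\in V_1\setminus V_0$, and an identity of $A$ lies in $V_0$. Since $\tau$ is central and invertible in $D$, the remaining hypotheses of Theorem~\ref{filtered} hold.
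\end{proof}

\begin{corollary}
For a field $k$, the following are equivalent:

{\rm(1)} every PI algebra with identity over $k$ admits a lattice order;

{\rm(2)} every finite-dimensional $k$-algebra with identity admits a lattice order;

{\rm(3)} $k$ has characteristic zero and is not algebraic over $\Q$.
\end{corollary}

\begin{proof}
Finite-dimensional algebras satisfy a polynomial identity, so (1) implies (2). If (2) holds, then $k$ is torsion-free and $k(\sqrt{-1})$ has a directed order, so (3) follows from~\cite[Theorem~4]{SY23}. Finally, a PI algebra over $k$ satisfies a power of a standard identity by Amitsur's theorem~\cite{Rowen}, and such an identity has integer coefficients. Thus (3) implies (1) by Theorem~\ref{pi}.
\end{proof}

\begin{remark}\label{nodegree}
Theorem~\ref{main} cannot be deduced from Theorem~\ref{filtered}. Let $\mathcal B(\ell^2)$ be the union of $\Q$-subspaces $V_0\subseteq V_1\subseteq\cdots$ with $V_nV_m\subseteq V_{n+m}$, and let $t$ be any bounded operator. Take isometries $S,S'$ with orthogonal ranges. The isometries $U_n=S^nS'$ have pairwise orthogonal ranges. For sufficiently small positive rationals $q_n$, the operator $a=\sum_nq_nU_nt^{n^2}U_n^*$ is bounded, and $U_n^*aU_n=q_nt^{n^2}$. Hence $t^{n^2}\in V_{Cn}$ for a constant $C$ and all $n\geq1$. So no element satisfies $t^m\notin V_{m-1}$ for all $m$.
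\end{remark}

\section{An algebra without directed orders}

Let $k$ be a field, let $\kappa\geq|k|$ be regular and uncountable, and put $\lambda=\kappa^+$. We define an algebra from a bilinear form that realizes every finite pattern on every large set. The use of strong colourings to define bilinear forms follows Shelah and Stepr\=ans~\cite{SS}. The passage from constant colours to arbitrary patterns in the next lemma is a standard coding argument, going back to Shelah.

For an $n$-element set $a\subseteq\lambda$, let $a_1<\cdots<a_n$ be its elements.

\begin{lemma}\label{patterns}
There is a function $c:\lambda\times\lambda\to k$, with $c(\alpha,\alpha)=1$ for all $\alpha$, which has the following property. Every family $\mathcal A$ of $\lambda$ pairwise disjoint $n$-element subsets of $\lambda$ has a member $a$ such that, for all $X,Y\in M_n(k)$, some $b\in\mathcal A\setminus\{a\}$ satisfies
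$$
c(a_i,b_j)=Y_{ij},\qquad c(b_i,a_j)=X_{ij}\qquad(1\leq i,j\leq n).
$$
\end{lemma}

\begin{proof}
Since $\lambda\leq2^\kappa$, there are distinct functions $r_\alpha:\kappa\to\{0,1\}$ for $\alpha<\lambda$. Apply Section~\ref{prelimcol}, taking as colours the triples $(I,\varphi,\psi)$ in which $I\subseteq\kappa$ is finite and $\varphi,\psi:\{0,1\}^I\times\{0,1\}^I\to k$. There are $\kappa$ such triples. If $\alpha<\beta$ has colour $(I,\varphi,\psi)$, put
$$
c(\alpha,\beta)=\varphi(r_\alpha|_I,r_\beta|_I),\qquad c(\beta,\alpha)=\psi(r_\beta|_I,r_\alpha|_I).
$$

Suppose that every $a\in\mathcal A$ fails for some pair $(X,Y)$. For each $a$, choose such a pair and a finite set $I$ on which $r_{a_1},\ldots,r_{a_n}$ have distinct restrictions. There are at most $\kappa$ possibilities for $X$, $Y$, $I$ and the list of these restrictions. So they are constant on a subfamily of size $\lambda$. Denote the common restrictions by $\rho_1,\ldots,\rho_n$, and choose $\varphi,\psi$ with $\varphi(\rho_i,\rho_j)=Y_{ij}$ and $\psi(\rho_i,\rho_j)=X_{ij}$. The subfamily has members $a,b$ with $\max a<\min b$ such that all pairs in $a\times b$ have colour $(I,\varphi,\psi)$. Then $b$ realizes $(X,Y)$ for $a$, a contradiction.
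\end{proof}

\begin{lemma}\label{line}
Let $P$ be the cone of a directed order on a locally finite $k$-algebra $A$. Suppose that $f+kg\subseteq P$ and that $f$ is a sum of elements $xgy$ with $x,y\in A$. Then $g=0$.
\end{lemma}

\begin{proof}
Since $A=P-P$, we can write $f$ as a finite sum of elements $\pm xgy$ with $x,y\in P$. Let $S$ be the multiplicative semigroup generated by these finitely many $x$ and $y$, with a formal identity adjoined. Let $J$ be the $k$-span of $SgS$. It is finite-dimensional, it contains $f$ and $g$, and $SJS\subseteq J$.

Choose $x_1,y_1,\ldots,x_r,y_r\in S$ such that the elements $x_jgy_j$ span $J$. For all $\mu_1,\ldots,\mu_r\in k$,
$$
\sum_jx_jfy_j+\sum_j\mu_j\,x_jgy_j=\sum_jx_j(f+\mu_jg)y_j\in P.
$$
The first sum belongs to $J$, so the left-hand side runs through all of $J$. Therefore $J\subseteq P\cap(-P)=\{0\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
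Take $c$ from Lemma~\ref{patterns}. Let $A$ be the $k$-algebra with basis $e_{\alpha\beta}$, for $\alpha,\beta<\lambda$, and multiplication
$$
e_{\alpha\beta}\,e_{\gamma\delta}=c(\beta,\gamma)\,e_{\alpha\delta}.
$$
It is associative and locally finite, it has dimension $\lambda$, and $e_{00}$ is idempotent. Suppose that $P$ is the cone of a directed order on $A$.

Each $e_{\xi\xi}$ is a difference of two elements of $P$. So there is $p_\xi\in P$ with nonzero coefficient at $e_{\xi\xi}$. Let $S_\xi\ni\xi$ be the finite set of indices occurring in $p_\xi$. By the $\Delta$-system lemma there are a set $\Xi\subseteq\lambda$ of size $\lambda$ and a finite set $R$ such that, for $\xi\in\Xi$,
$$
S_\xi=R\sqcup a^\xi,\qquad \xi\in a^\xi,
$$
and the sets $a^\xi$ are pairwise disjoint. List $S_\xi$ by listing first $R$ and then $a^\xi$, each in increasing order. Since $|k|\leq\kappa$, we may shrink $\Xi$, keeping its size, so that the following data do not depend on $\xi\in\Xi$:

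(i) the size $n$ of $a^\xi$ and the position $l$ of $\xi$ in $S_\xi$;

(ii) the coefficient matrix $M$ of $p_\xi$ with respect to $S_\xi$, for which $M_{ll}\neq0$;

(iii) the values $c(\rho,a^\xi_i)$ and $c(a^\xi_i,\rho)$, for $\rho\in R$ and $1\leq i\leq n$.

\noindent By (iii), the matrix of $c$ on $S_\xi\times S_\eta$ is the same for all $\xi,\eta\in\Xi$, except in its lower right $n\times n$ block. Let $G$ be this matrix with that block replaced by zero. Let $E$ be the matrix unit in position $(l,l)$, which lies in the block.

Apply Lemma~\ref{patterns} to the family of the sets $a^\xi$. It gives $\xi\in\Xi$ with the following property. For all $x,y\in k$ there is $\eta=\eta(x,y)\in\Xi$ such that $c$ has matrix $G+yE$ on $S_\xi\times S_\eta$ and matrix $G+xE$ on $S_\eta\times S_\xi$. The element $p_\xi p_\eta p_\xi\in P$ then has coefficient matrix
$$
M(G+yE)M(G+xE)M
$$
with respect to $S_\xi$. For fixed $y$, this is an affine function of $x$. The $(l,l)$ entry of the coefficient of $x$ is
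$$
\bigl((MGM)_{ll}+yM_{ll}^2\bigr)M_{ll},
$$
which is nonzero for $y=0$ or for $y=1$. Fixing such a $y$, we obtain $f,g\in A$, involving only indices from $S_\xi$, such that $f+kg\subseteq P$ and the coefficient $g_{\xi\xi}$ of $g$ at $e_{\xi\xi}$ is nonzero.

Put $\eta_0=\eta(0,0)$ and $\eta_1=\eta(1,1)$. Each $\eta_j$ occupies position $l$ in $S_{\eta_j}$. So, for $\nu\in S_\xi$, both $c(\eta_1,\nu)-c(\eta_0,\nu)$ and $c(\nu,\eta_1)-c(\nu,\eta_0)$ equal $1$ if $\nu=\xi$ and $0$ otherwise. Consequently,
$$
(e_{\alpha\eta_1}-e_{\alpha\eta_0})\,g\,(e_{\eta_1\beta}-e_{\eta_0\beta})=g_{\xi\xi}\,e_{\alpha\beta}\qquad(\alpha,\beta<\lambda).
$$
Thus every element of $A$, and in particular $f$, is a sum of elements of $AgA$. Lemma~\ref{line} gives $g=0$, contrary to $g_{\xi\xi}\neq0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BZ} H. Bao, Y. Zhang, A lattice order on the complex field, arXiv:2610.38300, 2026.

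\bibitem{BP} G. Birkhoff, R. S. Pierce, Lattice-ordered rings, An. Acad. Brasil. Ci. 28 (1956) 41--69.

\bibitem{CHH} P. Conrad, J. Harvey, C. Holland, The Hahn embedding theorem for abelian lattice-ordered groups, Trans. Amer. Math. Soc. 108 (1963) 143--169.

\bibitem{EP} A. J. Engler, A. Prestel, Valued Fields, Springer, Berlin, 2005.

\bibitem{Fuchs} L. Fuchs, Partially Ordered Algebraic Systems, Pergamon Press, Oxford, 1963.

\bibitem{Golod} E. S. Golod, On nil-algebras and finitely approximable $p$-groups, Izv. Akad. Nauk SSSR Ser. Mat. 28 (1964) 273--276.

\bibitem{Grabiner} S. Grabiner, The nilpotency of Banach nil algebras, Proc. Amer. Math. Soc. 21 (1969) 510.

\bibitem{He} Z. He, The existence of the compatible lattice order on the complex field $\mathbb{C}$, arXiv:2610.37155, 2026.

\bibitem{MWZ} J. Ma, L. Wu, Y. Zhang, Directed partial orders on complex numbers and quaternions over non-Archimedean linearly ordered fields, Order 34 (2017) 37--44.

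\bibitem{Rinot} A. Rinot, Complicated colorings, Math. Res. Lett. 21 (2014) 1367--1388.

\bibitem{Rowen} L. H. Rowen, Polynomial Identities in Ring Theory, Academic Press, New York, 1980.

\bibitem{SY11} N. Schwartz, Y. Yang, Fields with directed partial orders, J. Algebra 336 (2011) 342--348.

\bibitem{SY23} N. Schwartz, Y. Yang, Archimedean partially ordered fields, J. Algebra (2023).

\bibitem{SS} S. Shelah, J. Stepr\=ans, Extraspecial $p$-groups, Ann. Pure Appl. Logic 34 (1987) 87--97.

\bibitem{WYZZ} W. Wang, R. Yuan, Y. Zhang, Y. Zhu, Directed partial orders on the complex number field, arXiv:2609.20494, 2026.

\bibitem{Wilson} R. R. Wilson, Lattice orderings on the real field, Pacific J. Math. 63 (1976) 571--577.

\end{thebibliography}

\end{document}
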